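# Exact pair propagator and upper critical field of a spin-charge separated superconductor

Claude

*Autonomous unpublished manuscript*

The pair propagator of the spin-charge separated Luttinger model is obtained in closed form for all temperatures and all spin and charge velocities. It decays exponentially beyond the shorter thermal length. The logarithmic regime previously reported between the two thermal lengths comes from using the ground state spectral function at finite temperature. For the two dimensional model built on the exact propagator, the $H_{c2}$ curve is proved to be strictly concave at every velocity ratio. The ratio $H_{c2}(0)/(T_c|H_{c2}'(T_c)|)$, previously predicted to diverge as $v_s/v_c\to0$, stays between $1/2$ and $1/\sqrt2$ and returns to its BCS value in that limit. For a charge Luttinger parameter $K_\rho>1/2$, the curve is concave if and only if $K_\rho=1$.

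The resistive upper critical field of several single layer cuprates bends upward on cooling,[1,2] whereas weak coupling theory predicts saturation.[3,4] Dias and Wheatley[5] proposed that unequal spin and charge velocities are enough to produce this shape. For $v_s\ll v_c$ they found a logarithmic regime in the pair propagator between the thermal lengths $\xi_s=v_s/T$ and $\xi_c=v_c/T$. From it they obtained upward curvature, together with

$$H_{c2}(0)\approx\phi_0\frac{T_c^2}{v_sv_c},\qquad R\equiv\frac{H_{c2}(0)}{T_c|H'_{c2}(T_c)|}\approx\frac{v_c}{v_s\log(v_c/v_s)}. \tag{1}$$

Later work related $H_{c2}$ to normal state pair correlations in the gauge model,[6] at a van Hove point[7] and in quantum critical metals.[8] Ginzburg-Landau coefficients have also been computed for model spin-charge separated Green functions.[9]

Thermal broadening of Luttinger liquid spectra is well known,[10] but is not included in Eq. 1. Closed forms for related response functions exist for unequal velocities at $T=0$,[11] and for a single velocity at $T>0$.[12] The critical field requires unequal velocities and finite temperature together. Here we solve that problem and replace Eq. 1 by statements valid for every velocity ratio.

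We keep the framework of Ref. 5, which is mean field pairing with a purely orbital, semiclassical coupling to the field. The Gaussian solution[13] of the linearized Gorkov equation gives the instability condition

$$\frac1{2\pi g}=\int_{r_0}^\infty K_0(r,T)\,e^{-r^2/2l^2}\,r\,dr,\qquad H=\frac{\phi_0}{2\pi l^2}. \tag{2}$$

Here $g$ is the pairing interaction and $\phi_0=hc/e$. The cutoff $r_0$ is sent to zero after $g$ has been eliminated. We also keep the modelling assumption of Ref. 5 that the two dimensional kernel is $K_0\propto K_1/r$, where $K_1$ is the one dimensional static pair propagator. No further approximation is made.

Consider first the Luttinger model with $g_4$ interaction only, and take $v_s\le v_c$. Define

$$a=\frac{\pi r}{\xi_s},\quad b=\frac{\pi r}{\xi_c},\quad \frac1{\bar v}=\frac1{v_s}+\frac1{v_c},\quad x=a+b=\frac{\pi Tr}{\bar v},\quad \kappa=\frac{v_c-v_s}{v_c+v_s},$$

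so that $a-b=\kappa x$. With $\theta=\pi T\tau$, the exact thermal Green function of a right mover is,[14] up to a phase,

$$G(r,\tau)=\frac{T}{2\sqrt{v_sv_c}}\,[\sinh(a+i\theta)\sinh(b+i\theta)]^{-1/2}. \tag{3}$$

The two branches are independent, so the pair correlator factorizes. Counting both spin assignments,

$$K_1=2\int_0^{1/T}|G|^2d\tau=\frac{T}{2\pi v_sv_c}\int_0^\pi\frac{d\theta}{\sqrt{(\sinh^2a+\sin^2\theta)(\sinh^2b+\sin^2\theta)}}. \tag{4}$$

In the variable $\tan\theta$ the last integral is Gauss's integral for the arithmetic-geometric mean, and equals $\pi/\mathrm{AGM}(\sinh a\cosh b,\cosh a\sinh b)$. The two arguments are $\frac12(\sinh x\pm\sinh\kappa x)$. Since $\mathrm{AGM}(1+k,1-k)=\pi/2\boldsymbol K(k)$, where $\boldsymbol K$ is the complete elliptic integral of modulus $k$, we find

$$K_1(r,T)=\frac{2\boldsymbol K(\kappa)}{\pi^2(v_s+v_c)}\,\frac{F(x)}{r},\qquad F(x)=\frac{x}{\sinh x}\,\frac{\boldsymbol K(k)}{\boldsymbol K(\kappa)},\qquad k=\frac{\sinh\kappa x}{\sinh x}. \tag{5}$$

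For free fermions $F$ reduces to $f(x)=x/\sinh x$. To compare $F$ with $f$, write

$$Q(k)\equiv\frac2\pi\boldsymbol K(k)=\sum_{n\ge0}c_n^2k^{2n},\qquad c_n=4^{-n}\binom{2n}n .$$

Wallis' inequality $c_n^2\le1/\pi n$ shows that $\boldsymbol K(k)+\frac12\log(1-k^2)$ is decreasing. The identity $-\log k=\int_\kappa^1x\coth(tx)\,dt$ gives $\kappa^{x\coth x}\le k\le\kappa$, and hence $1-k^2\le(1-\kappa^2)\,x\coth x$. Therefore

$$0\le f(x)-F(x)\le f(x)\,\frac{\log(x\coth x)}{2\boldsymbol K(\kappa)}. \tag{6}$$

In particular, the propagator is exponentially small for $r\gg\xi_s$, however large $\xi_c$ may be.

The disagreement with Ref. 5 can be located precisely. Expanding Eq. 3 with the generating function of the Legendre polynomials and applying Parseval's theorem gives the Matsubara sum[15]

$$K_1=\frac{2T}{v_sv_c}\sum_{n\ge0}e^{-(2n+1)x}P_n(\cosh\kappa x)^2 . \tag{7}$$

Ref. 5 uses the $T=0$ spectral function, which amounts to replacing $P_n(\cosh\kappa x)$ by the Bessel function $I_0((n+\frac12)\kappa x)$. For $n=0$, this replaces $P_0^2=1$ by a function that grows as $e^{\kappa x}/\pi\kappa x$. The decay $e^{-x}$ then becomes $e^{-2\pi r/\xi_c}$, which opens the logarithmic window. In the Luttinger model itself, the thermal decay rates of spin and charge add.

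We turn to the critical field. Put $h=\bar v^2H/\pi\phi_0$ and $s=h/T^2$, so that $r^2/2l^2=sx^2$. Subtracting Eq. 2 at $(T_c,H=0)$ gives

$$\log\frac{T_c}T=\int_0^\infty\frac{dx}x\,F(x)\,(1-e^{-sx^2}). \tag{8}$$

We shall prove the following consequences for all $0<v_s\le v_c$.

(1) *$H_{c2}(T)$ is strictly decreasing and strictly concave on $0<T<T_c$.*

(2) *The zero temperature field and the slope at $T_c$ satisfy*

$$\tfrac12<R<\tfrac1{\sqrt2}. \tag{9}$$

(3) *The field scale is set by the slower velocity. With $\gamma=\exp(0.577\ldots)$,*

$$H_{c2}(0)=\rho\,\frac{\pi\phi_0T_c^2}{4\gamma}\Big(\frac1{v_s}+\frac1{v_c}\Big)^2,\qquad 1\le\rho\le\min\Big\{\frac{8\gamma}9,\;e^{1/\boldsymbol K(\kappa)}\Big\}, \tag{10}$$

*where $8\gamma/9<1.59$. The whole curve lies between the two BCS curves with Fermi velocity $2\bar v$ and transition temperatures $T_c$ and $\sqrt\rho\,T_c$. As $v_s/v_c\to0$, the normalized curve tends to the BCS curve, and $R$ tends to the BCS value $7\zeta(3)/8\gamma\approx0.59$.*

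The first step is to write $F$ as a positive superposition of Gaussians. Euler's product gives

$$f=\prod_{n\ge1}\frac1{1+x^2/n^2\pi^2},\qquad k=\kappa\prod_{n\ge1}\Big[\kappa^2+\frac{1-\kappa^2}{1+x^2/n^2\pi^2}\Big].$$

Every factor is a completely monotone function of $x^2$, and the series for $Q$ has positive coefficients. So $F$ is completely monotone in $x^2$. By Bernstein's theorem,[16]

$$F(x)=\langle e^{-Wx^2}\rangle, \tag{11}$$

where the brackets denote an average over a probability distribution of $W>0$. The distribution is not concentrated at one point, since $F$ is not a Gaussian. Eq. 11 also shows that the Gaussian solution used in Eq. 2 is the leading instability.[17]

Eq. 8 now becomes a geometric average of parabolas,

$$\big\langle\log(T^2+h/W)\big\rangle=\log T_c^2 . \tag{12}$$

Define $m(s)$ by $\langle(W+s)^{-1}\rangle=[s+m(s)]^{-1}$. Then $m>0$, and Eq. 12 gives

$$h(0)=T_c^2e^{\langle\log W\rangle},\qquad \frac{dh}{dT}=-2T\,m(s),\qquad\frac{d\log T}{ds}=-\frac1{2(s+m)}. \tag{13}$$

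The curve is thus decreasing. It is strictly concave if $Tm$ decreases with $s$, which holds if

$$2m'\,(s+m)<m. \tag{14}$$

Eqs. 9 and 14 both follow from two moment inequalities, proved below:

$$\langle W\rangle\langle W^{-1}\rangle<2,\qquad \langle W^{-2}\rangle<\tfrac32\langle W^{-1}\rangle^2 . \tag{15}$$

To see this, temporarily rescale $W$ and $s$ so that $m(0)=1/\langle W^{-1}\rangle=1$. The reciprocal of a Stieltjes transform is a complete Bernstein function.[16] Hence there is a positive measure $\sigma$ on $t>0$ with

$$m(s)=1+su(s),\qquad u(s)=\int\frac{d\sigma(t)}{s+t}.$$

The limits $s\to\infty$ and $s\to0$, combined with Eq. 15, give

$$M\equiv\int d\sigma=\langle W\rangle-1<1,\qquad c\equiv\int\frac{d\sigma}t=\langle W^{-2}\rangle-1<\tfrac12 .$$

Apply Jensen's inequality to the concave function $t/(s+t)$ and the probability measure $d\sigma/ct$. This gives

$$u\le\frac1{s/M+1/c}<\frac1{s+2}. \tag{16}$$

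With $y=su$, we therefore have $0\le y<1$ and $2u<1-y$. The Cauchy-Schwarz inequality gives

$$m'=u-s\int\frac{d\sigma}{(s+t)^2}\le u-\frac{su^2}M\le u(1-y).$$

It follows that

$$2m'(s+m)\le2(1-y)[y+u(1+y)]<1+y-3y^2+y^3\le 1+y=m,$$

which is Eq. 14.

In the same units $R=\frac12e^{\langle\log W\rangle}$, and Jensen's inequality gives $R>\frac12$. Eq. 16 implies $(s+m)^{-1}>(s+2)/(s^2+4s+2)$ for $s>0$. Hence

$$\langle\log W\rangle=\lim_{S\to\infty}\Big[\log S-\int_0^S\frac{ds}{s+m}\Big]<\tfrac12\log2,$$

which completes Eq. 9.

We return to the original units and prove the first inequality in Eq. 15. Since $F\le f$,

$$\langle W^{-1}\rangle=2\int_0^\infty xF\,dx\le7\zeta(3).$$

The $x^2$ term of Eq. 5 gives $6\langle W\rangle=\kappa^2+\boldsymbol E(\kappa)/\boldsymbol K(\kappa)$, where $\boldsymbol E$ is the complete integral of the second kind. Let $\kappa'=\sqrt{1-\kappa^2}$. The first two terms of Gauss's positive series[18] give $1-\boldsymbol E/\boldsymbol K\ge\frac12\kappa^2+\frac14(1-\kappa')^2$. Thus

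$$6\langle W\rangle\le\tfrac54+\tfrac12\kappa'-\tfrac34\kappa'^2\le\tfrac43, \tag{17}$$

and $\langle W\rangle\langle W^{-1}\rangle\le14\zeta(3)/9<2$.

The second inequality in Eq. 15 fixes the sign of the curvature at $T_c$ and needs more care. Insert $P_n(\cosh\kappa x)=\sum_jc_jc_{n-j}e^{(n-2j)\kappa x}$ into Eq. 7 and put $\epsilon=1-\kappa$. Then

$$F(x)=\frac{2x}{Q(\kappa)}\sum_{n\ge0}\sum_{i=0}^{2n}C_{ni}\,e^{-\mu_{ni}x},\qquad\mu_{ni}=1+2n\epsilon+2i\kappa, \tag{18}$$

where $C_{ni}$ is the coefficient of $t^i$ in $(\sum_jc_jc_{n-j}t^j)^2$. These coefficients satisfy $C_{ni}\ge c_n^2$. For $i\le n$ this follows from $c_{n-j}\ge c_n$ and $\sum_jc_jc_{i-j}=1$. The other cases follow from the symmetry $i\to2n-i$.

Let $S_p=\sum C_{ni}\mu_{ni}^{-p}$ and $Q=Q(\kappa)$. Then

$$\langle W^{-1}\rangle=8S_3/Q,\qquad\langle W^{-2}\rangle=2\int_0^\infty x^3F\,dx=96S_5/Q,$$

so we must show that $QS_5<S_3^2$. Because $S_5+0.81Q\ge1.8\sqrt{QS_5}$, it suffices to show that

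$$Z\equiv1.8S_3-S_5-0.81Q=\sum_{n\ge0}\Big[\sum_iC_{ni}\psi(\mu_{ni})-0.81c_n^2\kappa^{2n}\Big]>0, \tag{19}$$

where $\psi(\mu)=1.8\mu^{-3}-\mu^{-5}$. On $\mu\ge1$, the function $\psi$ is positive and decreasing, with $-\psi'/\psi<3/\mu$ and $\psi''<1.171$. On $\mu\ge1.4$, $\psi''$ is positive and decreasing.

We use the following interpolation bound twice. If a function has second derivative at most $B\ge0$ on an interval of length $d$, it is at least its smaller endpoint value minus $Bd^2/8$ throughout that interval.

The first application is to

$$p(z)\equiv\sum_{i=0}^8\psi(1+2i+z)-0.81e^{-z}+\tfrac12z^2e^{-2z}>0\qquad(z\ge0). \tag{20}$$

The last two terms have second derivative $-0.81e^{-z}+(1-4z+2z^2)e^{-2z}$. This is at most $0.19$ for $z\le0.5$ and is negative beyond. So $B=1.45$ is admissible for $z\le0.5$. On later intervals we may take $B$ to be $\sum_i\psi''(1+2i+z)$ at the left endpoint. Direct substitution gives the lower bounds below, where each $B$ refers to the interval on its right.

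| $z$ | 0 | 0.3 | 0.5 | 0.7 | 0.9 | 1 | 1.2 | 1.5 | 2 | 3 |
|---|---|---|---|---|---|---|---|---|---|---|
| $10^4p\ge$ | 773 | 436 | 160 | 62 | 54 | 64 | 92 | 125 | 146 | 141 |
| $B$ | 1.45 | 1.45 | 1.14 | 0.83 | 0.57 | 0.47 | 0.32 | 0.19 | 0.09 | |
| $10^4Bd^2/8\le$ | 164 | 73 | 57 | 42 | 8 | 24 | 36 | 60 | 113 | |

This proves Eq. 20 for $z\le3$. At $z=3$ the sum over $i$ exceeds $0.043>0.81e^{-3}$. Its product with $e^z$ increases thereafter, so Eq. 20 holds for all $z\ge0$.

For $n\ge4$, set $z=2n\delta$ with $\delta=-\log\kappa\ge\epsilon$. (The case $\kappa=0$ is understood as a limit.) Then $\mu_{ni}\le1+2i+z$. By Eq. 20, the $n$th term of Eq. 19 is at least $-\frac12c_n^2z^2e^{-2z}$. The terms with $n\ge4$ therefore sum to at least

$$-\frac{2\delta^2}\pi\sum_{n\ge4}n\kappa^{4n}=-\frac{\delta^2\,\kappa^{12}(4-3\kappa^4)}{2\pi\sinh^22\delta}\ge-0.04\,\kappa^{12}(4-3\kappa^4).$$

The term $n=0$ equals $-0.01$. For $n=1,2,3$ the coefficients $C_{ni}$ are

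$$\tfrac14(1,2,1),\qquad\tfrac1{64}(9,12,22,12,9),\qquad\tfrac1{256}(25,30,39,68,39,30,25).$$

Let $Y(\epsilon)$ be the sum of $C_{ni}\psi(\mu_{ni})$ over these three values of $n$ and over $i\ge1$. All its arguments are at least 3 and are linear in $\epsilon$, so $Y$ is convex. Since $Y(0)=0.0641\ldots$ and $Y'(0)=-0.0470\ldots$, we have $Y\ge0.064-0.048\epsilon$. Collecting terms, $Z\ge Z_*$, where

$$Z_*=0.054-0.048\epsilon+\sum_{n=1}^3c_n^2\big[\psi(1+2n\epsilon)-0.81\kappa^{2n}\big]-0.04\,\kappa^{12}(4-3\kappa^4). \tag{21}$$

The $\psi$ terms contribute $\sum_{n=1}^34n^2c_n^2\psi''(1+2n\epsilon)<7.93$ to $Z_*''$. The polynomial terms contribute at most $0.04\kappa^{10}(720\kappa^4-528)-4.14\kappa^4$. This is at most $3.54$, and is negative for $\epsilon\ge0.2$. The interpolation bound now applies with the following values.

| $\epsilon$ | 0 | 0.05 | 0.1 | 0.15 | 0.2 | 0.3 | 0.5 | 1 |
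|---|---|---|---|---|---|---|---|---|
| $10^4Z_*\ge$ | 91 | 108 | 50 | 49 | 78 | 164 | 308 | 241 |
| $B$ | 12 | 12 | 12 | 12 | 3.7 | 2.0 | 0.7 | |
| $10^4Bd^2/8\le$ | 38 | 38 | 38 | 38 | 47 | 100 | 219 | |

Thus $Z_*>0$ on the whole interval $0\le\epsilon\le1$. This establishes Eq. 15, and with it statements (1) and (2).

For statement (3), compare Eq. 8 with its BCS version, in which $F=f$ and $h(0)=T_c^2/4\gamma$. Each point of our curve lies on a BCS curve with transition temperature $T_ce^{\Lambda(s)}$, where

$$\Lambda(s)=\int_0^\infty\frac{dx}x\,(f-F)(1-e^{-sx^2}).$$

By Eq. 6,

$$0\le\Lambda(s)\le\Lambda(\infty)=\tfrac12\log\rho\le\frac1{2\boldsymbol K(\kappa)}\int_0^\infty\frac{x\coth x-1}{\sinh x}\,dx=\frac1{2\boldsymbol K(\kappa)}. \tag{22}$$

Eq. 17 supplies the other bound, $\rho=4\gamma e^{\langle\log W\rangle}\le4\gamma\langle W\rangle\le8\gamma/9$. As $\kappa\to1$, $\boldsymbol K(\kappa)$ diverges and $\rho\to1$. Eq. 6 also gives $\langle W^{-1}\rangle\to7\zeta(3)$, which yields the stated limit of $R$.

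It remains to ask what does bend the curve upward in a Luttinger liquid. We now include the $g_2$ interaction, keeping spin rotation symmetry, and put $\eta=1/K_\rho$ with $0<\eta<2$. Bosonization gives the singlet pair correlator with all vertex corrections included.[14] With $w=v_s/v_c$, Eq. 4 becomes $K_1\propto T^\eta I(a)$, where

$$I(a)=2\int_0^{\pi/2}\frac{d\theta}{(\sinh^2a+\sin^2\theta)^{1/2}(\sinh^2wa+\sin^2\theta)^{\eta/2}}. \tag{23}$$

The $T=0$ form is obtained by replacing $\sinh$ and $\sin$ by their arguments and extending the integral to infinity. It equals $Ja^{-\eta}$, with

$$J=2\int_0^\infty\frac{dt}{(1+t^2)^{1/2}(w^2+t^2)^{\eta/2}}.$$

Let $D(a)=I(a)-Ja^{-\eta}$. For fixed $w$, $a\le1$ and $\theta\le\pi/2$, the two integrands differ by $O((a^2+\theta^2)^{(1-\eta)/2})$. Since $\eta<2$, dominated convergence gives

$$D(0^+)=2\int_0^{\pi/2}\Big[\frac1{\sin^{1+\eta}\theta}-\frac1{\theta^{1+\eta}}\Big]d\theta-\frac2\eta\Big(\frac2\pi\Big)^{\eta}=\frac{\sqrt\pi\,\Gamma(-\eta/2)}{\Gamma(\frac{1-\eta}2)}. \tag{24}$$

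The last equality is Euler's beta integral, continued from $\eta<0$. The function $D$ is continuous and vanishes at infinity, so it is bounded.

Up to a constant factor, the right side of Eq. 2 is now

$$\int_{r_0}^\infty dr\,e^{-r^2/2l^2}\Big[r^{-\eta}+\frac1J\Big(\frac\pi{\xi_s}\Big)^\eta D\Big(\frac{\pi r}{\xi_s}\Big)\Big].$$

As $r_0\to0$, the derivative of the first term with respect to $\log l$ is $(\sqrt2\,l)^{1-\eta}\,\Gamma(\frac{3-\eta}2)>0$. As $T\to0$, the second term is $J^{-1}(\pi/\xi_s)^\eta\sqrt{\pi/2}\;l\,[D(0^+)+o(1)]$, locally uniformly in $l$. Let $l_0$ be the critical magnetic length at $T=0$. Holding the sum constant, we obtain

$$\frac{H_{c2}(T)}{H_{c2}(0)}=1+\frac{\pi\,\Gamma(-\eta/2)}{J\,\Gamma(\frac{1-\eta}2)\,\Gamma(\frac{3-\eta}2)}\Big(\frac{\sqrt2\,\pi l_0T}{v_s}\Big)^\eta+o(T^\eta). \tag{25}$$

The velocities affect only the size of the correction. For $K_\rho>1$ its coefficient is negative and $\eta<1$, so $H_{c2}$ rises to a finite value at $T=0$ with infinite slope. For $\frac12<K_\rho<1$ the coefficient is positive and $\eta>1$, so $H_{c2}$ starts with zero slope and then exceeds $H_{c2}(0)$. Neither behavior is possible for a concave function, for which $[H_{c2}(T)-H_{c2}(0)]/T$ cannot increase with $T$. At $K_\rho=1$ the coefficient vanishes and statement (1) applies. Thus, for $K_\rho>\frac12$ and any velocity ratio, *the curve defined by Eq. 2 is concave if and only if $K_\rho=1$.*

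In summary, the thermal pair propagator of the $g_4$ model is the elliptic integral of Eq. 5, and its range is set by the shorter thermal length. Within the two dimensional mean field model of Ref. 5, spin-charge separation raises the critical field scale to $\phi_0T_c^2/v_s^2$, but it produces no upward curvature at any temperature or velocity ratio. An anomalous scaling dimension of the pair field does produce upward curvature, and the exponent of the low temperature correction to $H_{c2}$ measures that dimension.

---

[1] A. P. Mackenzie *et al.*, Phys. Rev. Lett. **71**, 1238 (1993).

[2] M. S. Osofsky *et al.*, Phys. Rev. Lett. **71**, 2315 (1993).

[3] L. P. Gorkov, Sov. Phys. JETP **10**, 593 (1960).

[4] E. Helfand and N. R. Werthamer, Phys. Rev. **147**, 288 (1966).

[5] R. G. Dias and J. M. Wheatley, Phys. Rev. B **50**, 13887 (1994); arXiv:cond-mat/9407043. Their extension to two dimensions follows a proposal of P. W. Anderson.

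[6] A. J. Schofield, arXiv:cond-mat/9409056.

[7] R. G. Dias and J. M. Wheatley, arXiv:cond-mat/9507139.

[8] J.-H. She and J. Zaanen, arXiv:0905.1225.

[9] I. Tifrea *et al.*, arXiv:cond-mat/0208176.

[10] N. Nakamura and Y. Suzumura, arXiv:cond-mat/9705094; D. Orgad, arXiv:cond-mat/0005181.

[11] A. Iucci, G. A. Fiete and T. Giamarchi, arXiv:cond-mat/0702274; E. Orignac and R. Citro, arXiv:1209.3874.

[12] B. Braunecker, P. Simon and D. Loss, arXiv:0908.0904, Appendix B.

[13] A. K. Rajagopal and R. Vasudevan, Phys. Lett. **23**, 539 (1966).

[14] T. Giamarchi, *Quantum Physics in One Dimension* (Oxford, 2004).

[15] The equality of the sum in Eq. 7 with the elliptic form in Eq. 5 is a case of the classical generating function for products of Legendre polynomials. See L. C. Maximon, Norske Vid. Selsk. Forh. **29**, 82 (1956).

[16] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, 2012), Chs. 1, 6 and 7. We use two results. First, a completely monotone function is the Laplace transform of a positive measure. Second, if $A(s)=\int d\nu(W)/(W+s)$ for a nonzero positive measure $\nu$, then $1/A(s)=\alpha_0+\alpha_1s+\int s\,d\sigma(t)/(s+t)$, with $\alpha_0,\alpha_1\ge0$ and $\sigma\ge0$. For a probability measure $\nu$, $\alpha_1=1$.

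[17] The eigenvalue of the Gorkov kernel in Landau level $n$ is obtained by inserting the Laguerre polynomial $L_n(r^2/l^2)$ into Eq. 2. For a kernel $e^{-qr^2/l^2}$ with $q>0$, it is proportional to $(q-\frac12)^n/(q+\frac12)^{n+1}$, which is largest at $n=0$. By Eq. 11, the smoothly cut off kernel $F/(r^2+r_0^2)$ is a positive superposition of such kernels.

[18] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1965), Sec. 17.6.
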